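# An elementary proof of global stability for the delayed dual congestion controller

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peet and Lall proved that a standard single-link model of Internet congestion control, with delay and a nonnegativity constraint on the price, is globally asymptotically stable for gains $\alpha<\frac{\pi}{2}\alpha_{\max}$. Their proof uses integral quadratic constraints. We give a one-page calculus proof, based on a maximum principle for the energy of a harmonic oscillator. It covers the whole range of gains, allows every continuous nonnegative initial history, and gives an explicit stability bound.

## 1. The theorem and its history

Fix a delay $\tau>0$, a gain $\alpha>0$, and the ratio $r=x_{\max}/c\ge 1$ of maximal sending rate to link capacity. The link price $p$ obeys

$$
\dot p(t)=\begin{cases} g(t), & p(t)>0,\\ \max\{0,g(t)\}, & p(t)\le 0,\end{cases}
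\qquad g(t)=r\,e^{-\alpha p(t-\tau)/\tau}-1. \tag{1}
$$

Put

$$
p_0=\frac{\tau}{\alpha}\ln r,\qquad \alpha_{\max}=\frac{\ln r}{r-1},
$$

with $\alpha_{\max}=1$ when $r=1$. The condition $r\ge1$, implicit in [1], says that the equilibrium price $p_0$ is nonnegative.

A *solution* is a continuous function on $[-\tau,\infty)$ that is locally absolutely continuous on $[0,\infty)$ and satisfies (1) almost everywhere there. Each continuous history $\varphi:[-\tau,0]\to[0,\infty)$ determines exactly one solution, which is nonnegative. Appendix A proves this routine fact.

**Theorem.** *Let $0<\alpha<\frac{\pi}{2}\alpha_{\max}$. For every continuous history $\varphi\ge0$, the solution of (1) satisfies*

$$
\sup_{t\ge0}|p(t)-p_0|\le 8\max_{[-\tau,0]}|\varphi-p_0|
\qquad\text{and}\qquad
\lim_{t\to\infty}p(t)=p_0 .
$$

### Previous results

Paganini, Doyle and Low [3] proved local stability for $\alpha<\pi/2$. Wang and Paganini [4] proved global stability for gains up to $\alpha_{\max}$, and Papachristodoulou for gains up to $1/r$ (see [1, §4.5]).

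The range $\alpha<\frac\pi2\alpha_{\max}$ is due to Peet and Lall [2]. It is the main stability theorem of Peet's thesis [1, §5.4], where it is stated for nonnegative histories that have a square-integrable derivative and satisfy $\varphi(-\tau)>0$. Theirs is the only earlier proof I know. As given in [1], it uses:

1. the Megretski–Rantzer theorem on integral quadratic constraints, in Jönsson's version with Popov multipliers;
2. two integral constraints, one proved by splitting time into countably many intervals between contacts with $p=0$;
3. a separate convergence lemma for an auxiliary nonlinear system;
4. a frequency-domain inequality, checked on its critical range by a plot;
5. a case-by-case construction that converts initial histories into inputs.

Without the constraint $p\ge0$, equation (1) is Wright's equation in other variables. For that equation, global attractivity was proved by Wright [5] for $\alpha\le3/2$, and with computer assistance for $\alpha\le\pi/2$ in [6, 7]. Those results concern the unconstrained equation and are not used here.

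### What is new

The contribution is the proof in Section 2. It needs none of items 1–5, no Fourier transform, and no outside stability theorem. The constraint $p\ge0$ requires no separate analysis. As by-products, the two extra conditions on $\varphi$ disappear and the stability estimate becomes explicit.

The idea is the following. Rescale so that the delay is $1$ and the equilibrium is $0$. The solution then moves no faster than a harmonic oscillator of frequency $\beta=\alpha/\alpha_{\max}$ with the same energy. The hypothesis $\beta<\pi/2$ says that the delay is shorter than a quarter period of this oscillator. This forces the energy, just after a change of sign, to be at most $\sin^2\beta$ times its recent maximum. One differentiation shows that the same bound holds wherever the energy is not decreasing.

Comparing a function with its recent maximum is Razumikhin's principle [8]. Phase-plane methods for delayed negative feedback go back to Kaplan and Yorke [9]. The substitution $x=R\sin\theta$ is the classical one associated with the Bernstein–Szegő inequality. No theorem from these sources is needed.

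## 2. Proof of the theorem

### Normalization

Put

$$
b=\ln r,\qquad x(t)=\frac{\alpha}{\tau}\bigl(p(\tau t)-p_0\bigr)\ge -b,\qquad f(u)=\alpha(1-e^{-u}).
$$

Then $f'>0$, and $f(u)$ has the sign of $u$. Equation (1) becomes

$$
x'(t)=\begin{cases}0, & \text{if } x(t)=-b \text{ and } x(t-1)>0,\\ -f(x(t-1)), & \text{otherwise.}\end{cases} \tag{2}
$$

In particular, the second line applies whenever $x(t)x(t-1)>0$. Let

$$
\beta=\frac{\alpha}{\alpha_{\max}}=\alpha\int_0^1e^{sb}\,ds<\frac{\pi}{2},\qquad q=\sin^2\beta<1 .
$$

For $u,v\ge-b$ we have

$$
|f(v)|\le\beta|v|, \tag{3}
$$

$$
f'(u)\,|f(v)|\le\beta^2|v|\qquad\text{if } uv\le0. \tag{4}
$$

Indeed, $f(v)=\alpha v\int_0^1e^{-sv}ds$, which gives (3). If $uv\le0$, then $u+sv\ge-b$ for $0\le s\le1$. Hence

$$
f'(u)|f(v)|=\alpha^2|v|\int_0^1e^{-u-sv}\,ds\le\alpha^2e^b|v|,
$$

and $\alpha e^{b/2}\le\beta$ by convexity of the exponential. This gives (4).

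Define the energy

$$
E(t)=x(t)^2+\beta^{-2}f(x(t-1))^2,\qquad t\ge0 .
$$

It is continuous, and locally Lipschitz on $[1,\infty)$. By (2) and (3),

$$
x(t)^2+\beta^{-2}x'(t)^2\;\le\;E(t)\;\le\;x(t)^2+x(t-1)^2, \tag{5}
$$

where the first inequality holds almost everywhere and the second everywhere.

### Step 1. The energy is small after a change of sign

*If $t\ge1$ and $x(t)x(t-1)\le0$, then*

$$
x(t)^2+x(t-1)^2\le q\max_{[t-1,t]}E. \tag{6}
$$

Take any $R>0$ with $R^2>\max_{[t-1,t]}E$, and put $\theta=\arcsin(x/R)$ on $[t-1,t]$. By (5), almost everywhere,

$$
|\theta'|=\frac{|x'|}{\sqrt{R^2-x^2}}\le\beta .
$$

Let $A=|\theta(t)|$ and $B=|\theta(t-1)|$. Since $\theta(t)\theta(t-1)\le0$,

$$
|A-B|\le A+B=|\theta(t)-\theta(t-1)|\le\beta<\pi/2 .
$$

Therefore

$$
\frac{x(t)^2+x(t-1)^2}{R^2}=\sin^2A+\sin^2B=1-\cos(A+B)\cos(A-B)\le1-\cos^2\beta=q .
$$

Letting $R^2$ decrease to $\max_{[t-1,t]}E$ gives (6).

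### Step 2. The energy is small wherever it is not decreasing

*For almost every $t\ge2$,*

$$
E'(t)\ge0\quad\Longrightarrow\quad E(t)\le q\max_{[t-2,t]}E. \tag{7}
$$

Discarding a null set, assume that $x$ is differentiable and satisfies (2) at both $t$ and $t-1$. Write $x_j=x(t-j)$. If $x_0x_1\le0$, the conclusion follows from (5) and (6).

Suppose that $x_0x_1>0$ and $E'(t)\ge0$. Then $x'(t)=-f(x_1)$, so

$$
0\le\tfrac12E'(t)=f(x_1)\Bigl(\beta^{-2}f'(x_1)\,x'(t-1)-x_0\Bigr).
$$

The numbers $x_0$, $x_1$ and $f(x_1)$ are nonzero and have the same sign. Hence $x'(t-1)$ has that sign too, and

$$
0<\beta^2|x_0|\le f'(x_1)\,|x'(t-1)| .
$$

Being nonzero, $x'(t-1)$ equals $-f(x_2)$, so $x_1x_2<0$. Now (4) gives $|x_0|\le|x_2|$. By (5), and by (6) at time $t-1$,

$$
E(t)\le x_0^2+x_1^2\le x_2^2+x_1^2\le q\max_{[t-2,t-1]}E .
$$

This proves (7).

### Step 3. Stability and convergence

For $2\le s\le T$ we have the maximum principle

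$$
E(T)\le\max\Bigl\{E(s),\;q\max_{[s-2,T]}E\Bigr\}. \tag{8}
$$

Indeed, call the right side $K$. Then $E(s)\le K$, and (7) gives $E'<0$ at almost every point of $[s,T]$ where $E>K$. Since $E$ is Lipschitz on $[s,T]$, it cannot rise above $K$.

*Stability.* Let $E_0=\max_{[0,2]}E$. If $E$ ever exceeded $E_0$, there would be a $T>2$ with $E(T)=\max_{[0,T]}E>E_0$. This contradicts (8) with $s=2$, because $q<1$. Thus $x^2\le E\le E_0$ on $[0,\infty)$.

Let $\delta=\max_{[-1,0]}|x|$. Since $|x'(t)|\le\beta|x(t-1)|$, we have $|x|\le(1+\beta)^j\delta$ on $[-1,j]$ for $j=1,2$. As $1+\beta<2.6$, (5) gives

$$
E_0\le(2.6^4+2.6^2)\,\delta^2\le64\,\delta^2 .
$$

So $|x|\le8\delta$, which is the first assertion.

*Convergence.* Suppose first that $x$ has arbitrarily large zeros, and let $L=\limsup_{t\to\infty}E(t)<\infty$. At a zero $s\ge2$, (5) and (6) give $E(s)\le q\max_{[s-1,s]}E$. Then (8) gives

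$$
L\le q\sup_{[s-2,\infty)}E .
$$

Letting $s\to\infty$ through the zeros yields $L\le qL$. Hence $L=0$ and $x(t)\to0$.

Otherwise $x$ eventually has one strict sign. For large $t$ we then have $x'(t)=-f(x(t-1))$, so $|x|$ decreases and $x$ has a finite limit $\ell$. Thus $x'(t)\to-f(\ell)$, which forces $f(\ell)=0$, that is, $\ell=0$. ∎

**Scope.** The range of gains is exactly that of [1, 2]. On its way to the theorem, [1] also obtains an input–output gain estimate, which is neither needed nor reproved here. The argument in [1] rests on the sector bound (3). Ours also uses (4), which for this model imposes no further restriction.

## Appendix A. Existence and uniqueness

Any solution with $\varphi\ge0$ is nonnegative, because $\dot p\ge0$ almost everywhere on the set where $p\le0$.

Suppose that $p$ is known up to time $a\ge0$. Then $g$ is a known continuous function on $[a,a+\tau]$. On this interval, use Skorokhod's reflection formula:

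$$
w(t)=p(a)+\int_a^tg,\qquad \lambda(t)=\max\Bigl\{0,\max_{[a,t]}(-w)\Bigr\},\qquad p=w+\lambda .
$$

Then $p\ge0$. The function $\lambda$ is Lipschitz, nondecreasing, and locally constant where $p>0$, so $\dot p=g$ there. At almost every point where $p=0$ we have $\dot p=0$. At such points $g=-\dot\lambda\le0$, so $\dot p=\max\{0,g\}$. Thus (1) holds.

If $p$ and $\tilde p$ are two continuations, then $\dot p=g\le\dot{\tilde p}$ almost everywhere on the set where $p>\tilde p\ge0$. Hence $p\le\tilde p$, and equality follows by symmetry. Induction over $a=0,\tau,2\tau,\dots$ completes the proof.

## Appendix B. The spacing-function theorem

The second part of the thesis, on linear delay systems, is independent of the theorem above. It rests on a positivity criterion proved there in four separate versions [1, §7.2.1], and later in unified form in [10]. For completeness, here is a short proof of all four. The formula for $T$ is from [1]; the only change is that one density argument replaces the approximation lemmas.

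Fix a finite partition of $[-h,0]$. Call a function *piecewise continuous* if it extends continuously to the closure of each piece. Pointwise inequalities refer to these extensions.

Let $M$ be a piecewise continuous symmetric matrix function with diagonal blocks $M_{11}$ and $M_{22}$ of sizes $m$ and $n$. For continuous $y:[-h,0]\to\mathbb R^n$, let $Jy\in\mathbb R^m$ list the values of $y$ at finitely many fixed distinct points. Put

$$
Q(\xi,y)=\int_{-h}^0\begin{pmatrix}\xi\\ y(s)\end{pmatrix}^{\!\top}M(s)\begin{pmatrix}\xi\\ y(s)\end{pmatrix}ds .
$$

**Proposition.** *The following are equivalent.*

*(a) For some $\varepsilon>0$, $Q(Jy,y)\ge\varepsilon\|y\|_{L^2}^2$ for all continuous $y$.*

*(b) There are $\varepsilon'>0$ and a piecewise continuous symmetric $T$ with $\int T=0$ and $M+\operatorname{diag}(T,-\varepsilon'I)\succeq0$ pointwise.*

*Proof.* Integrating (b) gives (a). Assume (a). Narrow bumps change $Jy$ arbitrarily at arbitrarily small $L^2$ cost, so the pairs $(Jy,y)$ are dense in $\mathbb R^m\times L^2$. By continuity, $Q(\xi,y)\ge\varepsilon\|y\|_{L^2}^2$ on this whole space.

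Taking $\xi=0$ gives $M_{22}\succeq\varepsilon I$, so $D=M_{22}-\frac\varepsilon2I\succeq\frac\varepsilon2I$. Let $S=M_{11}-M_{12}D^{-1}M_{21}$. Taking $y=-D^{-1}M_{21}\xi$ gives

$$
\xi^\top\Bigl(\int S\Bigr)\xi=Q(\xi,y)-\tfrac\varepsilon2\|y\|_{L^2}^2\ge0 .
$$

Put $T=\frac1h\int S-S$. Then $\int T=0$, and the Schur complement of $D$ in $M+\operatorname{diag}(T,-\frac\varepsilon2I)$ is $\frac1h\int S\succeq0$. This is (b). ∎
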